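\documentclass[parskip=full, titlepage=false, twoside=false]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amsmath, amsthm, amssymb, mathtools, enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Satz}{Theorem}[section]
\newtheorem{SATZ}{Main Theorem}
\newtheorem{Prop}[Satz]{Proposition}
\newtheorem{Lem}[Satz]{Lemma}
\newtheorem{Kor}[Satz]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Satz]{Definition}
\newtheorem{Set}[Satz]{Setup}
\newtheorem{Frag}[Satz]{Question}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\del}{\partial}
\newcommand{\upd}{\mathrm{d}}
\newcommand{\dvol}{\mathrm{dvol}}
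\newcommand{\og}{\overline{g}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Existence of spacetime extensions with dominant energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, we ask whether an initial data set subject to the dominant energy condition $\rho \geq |j|$ lies in a smooth spacetime subject to the dominant energy condition.
This was conjectured by Ammann and Glöckle and is known to fail in general.
We prove that it holds whenever all roots $\rho^{1/N}$ of the energy density are locally Lipschitz, in particular whenever $\rho > 0$, and that no single value of $N$ suffices.
On the way, we solve the Cauchy problem for the Einstein equations coupled to dust whose velocity may be timelike at some points and lightlike at others.
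This includes null dust without any assumption of symmetry, smallness or irrotationality.
\end{abstract}

\section{Introduction}
Since the work of Choquet-Bruhat \cite{FB52}, many questions about spacetimes have been studied on a single spacelike hypersurface.
Let $M$ be a manifold of dimension $n \geq 2$ with an \emph{initial data set} $(g,k)$, consisting of a Riemannian metric and a symmetric $2$-tensor.
Its energy and momentum densities are
\begin{gather*}
\rho = \frac12\bigl(\scal^g + \tr^g(k)^2 - |k|_g^2\bigr), \qquad j = \div^g(k) - \upd \tr^g(k).
\end{gather*}
An \emph{extension} of $(M,g,k)$ is a time-oriented Lorentzian manifold $(\overline{M},\og)$ that contains $M$ as a spacelike hypersurface with induced metric $g$ and second fundamental form $k$ with respect to the future unit normal $e_0$.
Its Einstein tensor satisfies $\Ein(e_0,e_0) = \rho$ and $\Ein(e_0,X) = j(X)$ for $X \in TM$.
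Initial data sets and extensions are always smooth, and manifolds have no boundary.

The \emph{dominant energy condition} (DEC) exists on both levels.
For spacetimes, it demands $\Ein(V,W) \geq 0$ for all future-causal $V,W$.
For initial data sets, it demands $\rho \geq |j|_g$.
The first version is the physical assumption on matter.
The second one follows from it and is the hypothesis of the positive mass theorem and of the initial data rigidity theorems.
Whether the two describe the same initial data is the existence half of what Glöckle calls the Cauchy problem for the DEC.

\begin{Frag}[{\cite[Question~1.1]{G25}}] \label{Que}
Does every DEC initial data set have a DEC extension?
\end{Frag}

Ammann and Glöckle conjectured that it does \cite[Sec.~2.2]{AG}.
This is true in vacuum \cite{FB52} and for data coming from a DEC matter model whose Cauchy problem is solved.
It is also true under the strict inequality $\rho > |j|_g$ \cite[Prop.~1.10]{G19} and for certain data with a lightlike parallel vector field \cite[App.~A]{G25}.
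However, Glöckle found a counterexample \cite{G24}.
It has two degeneracies at once: the matter is lightlike, $\rho = |j|_g$, and $\rho$ vanishes quadratically along a submanifold.

Our first result shows that lightlike matter is no obstruction and that zeros of $\rho$ are harmless if $\rho$ fades out gently.
We call a smooth function $\rho \geq 0$ \emph{tame} if $\rho^{1/N}$ is locally Lipschitz for every $N \in \mathbb{N}$.
For $N = 2$, this is automatic \cite{Glaeser}.
Positive functions, the zero function and the usual bump functions built from $e^{-1/s}$ are tame.

\begin{SATZ} \label{Thm:Ex}
Let $(g,k)$ be a DEC initial data set on $M$.
Assume that every zero of $\rho$ has a neighborhood on which
\begin{enumerate}[(a)]
\item $\rho$ is tame, or
\item $j = -\rho v^\flat$ for a smooth vector field $v$ with $|v|_g \leq 1$.
\end{enumerate}
Then $(M,g,k)$ has a smooth DEC extension.
\end{SATZ}

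Condition (a) asks nothing of $j$ beyond the DEC.
The set $\{\rho = |j|_g\}$ is unrestricted, and the velocity $-j^\sharp/\rho$ need not even extend continuously to the zeros of $\rho$.

\begin{Kor}
Every DEC initial data set with $\rho > 0$ has a smooth DEC extension.
An arbitrary DEC initial data set has one after removal of the closed and nowhere dense \emph{vacuum boundary} $\del\{\rho > 0\}$.
\end{Kor}

Condition (a) is sharp in that it cannot be relaxed to any fixed root.
This remains so if the speed of the matter stays away from that of light.

\begin{Prop} \label{Prop:Sharp}
Let $n \geq 3$, $N \geq 1$ and $\frac{1}{\sqrt2} < c \leq 1$.
On a neighborhood of $0 \in \R^n$, there is a real-analytic initial data set with $\rho = (x_1^2+x_2^2)^N$ and $|j|_g = c\rho$ that has no smooth DEC extension.
\end{Prop}

The hypotheses of Main Theorem~\ref{Thm:Ex} are not necessary for an individual initial data set.
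We also do not decide whether every DEC initial data set has a DEC extension of class $C^2$.

Where $\rho = |j|_g > 0$, the DEC forces the Einstein tensor along $M$ to be that of null dust \cite[Lem.~3]{G24}.
Question~\ref{Que} thus leads to the Cauchy problem for dust that may move at the speed of light.
Its solution is our second main result.

\begin{SATZ} \label{Thm:Dust}
Let $(g,k)$ be an initial data set on $M$ with $\rho = \sum_i f_i$ and $j = -\sum_i f_i v_i^\flat$ for finitely many smooth functions $f_i \geq 0$ and smooth vector fields $v_i$ with $|v_i|_g \leq 1$.
Then there is an extension $(\overline{M},\og)$ carrying smooth functions $\varrho_i \geq 0$ and smooth future-causal vector fields $V_i$ such that
\begin{gather} \label{eq:Dust}
\Ein^{\og} = \sum_i \varrho_i\, V_i^\flat \otimes V_i^\flat, \qquad \overline{\nabla}_{V_i} V_i = 0, \qquad \div^{\og}(\varrho_i V_i) = 0,
\end{gather}
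and $\varrho_i = f_i$, $V_i = e_0 + v_i$ along $M$.
The solution is locally geometrically unique: for any two solutions, there is a time-orientation preserving isometry between neighborhoods of $M$ that fixes $M$ and identifies the $\varrho_i$ and the $V_i$.
\end{SATZ}

The timelike case is due to Choquet-Bruhat \cite{FB58}, and to Choquet-Bruhat and Friedrich \cite{CBF} for bodies surrounded by vacuum.
It rests on the strict hyperbolicity of $\overline{\nabla}_V \Box$, which is lost when $V$ is lightlike.
Null dust has been treated in spherical symmetry \cite{Moschidis}, under polarized $\mathbb{U}(1)$ symmetry \cite{HL}, and for the characteristic problem with the dust moving along a double null foliation \cite{LR}.
In Touati's work on Burnett's conjecture \cite{Touati}, a null dust spacetime is the given background.
In all of these, the rays are orthogonal to hypersurfaces.
We know of no earlier result that allows twisting rays or a change of causal type.

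The difficulty in Main Theorem~\ref{Thm:Dust} is that the density contains the Jacobian of the geodesic flow, which seems to be one derivative too rough to serve as a source for the metric.
For null hypersurfaces, it is a familiar idea to regain this derivative from the Raychaudhuri equation and elliptic estimates on the wave fronts \cite{CK}; see \cite{HL} for null dust.
A twisting congruence has no wave fronts.
We use instead a degenerate elliptic estimate that is uniform in the causal type and needs no integrability.

Dust alone does not prove Main Theorem~\ref{Thm:Ex}.
If the velocity has unbounded derivatives near the vacuum boundary, caustics can form at times accumulating at zero.
Smooth Vlasov matter has no caustics, but it cannot realize $\rho = |j|_g > 0$.
We resolve this by a dichotomy.
Where the shear and expansion of the rays are bounded, no caustics form for a uniform time.
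Where they are large, a transversal stress can work against them and thereby make the energy-momentum timelike.
We then convert this part of the matter into Vlasov matter before it focuses.

Section~\ref{Sec:Adm} reduces the Einstein equations to three estimates for the matter.
Section~\ref{Sec:Dust} proves them for dust, which gives Main Theorem~\ref{Thm:Dust}.
Section~\ref{Sec:Vac} carries out the dichotomy and proves Main Theorem~\ref{Thm:Ex}.
Proposition~\ref{Prop:Sharp} is proved in the appendix.

\section{Solving the Einstein equations for admissible matter} \label{Sec:Adm}
We first work on the torus $\TT^n = \R^n/\mathbb{Z}^n$.
Estimates are written for $t \geq 0$, and their mirror images for $t \leq 0$ are always understood.
Norms are spatial, and $C^l_tC^\infty_x$ denotes the functions whose derivatives $\del_t^i\del_x^I$ with $i \leq l$ are all continuous.
We freely use the Gagliardo--Nirenberg and Moser inequalities and the local theory of quasilinear wave equations \cite[Chs.~13,~16]{Taylor}.

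\begin{Set} \label{Set:Torus}
Let $\mathcal{O}$ be a compact convex neighborhood of the Minkowski metric.
We take it so small that, for all its elements, $\del_t$ and $\upd t$ are timelike and causal vectors $w = (w^0,\vec w)$ satisfy $|\vec w| \leq 2|w^0|$.
Fix smooth Cauchy data $(\og,\del_t\og)_{|t=0}$ on $\TT^n$ such that $\og_{|t=0} = -\upd t^2 + g$ takes values in the interior of $\mathcal{O}$.
For $K > 0$ and $0 < t_* \leq 1$, let $\cG(K,t_*)$ be the convex set of all $\og \in C^2_tC^\infty_x([-t_*,t_*] \times \TT^n, \mathcal{O})$ with these Cauchy data and
\begin{gather*}
\sup_t \bigl(\|\og\|_{C^4} + \|\del_t\og\|_{C^3}\bigr) + \int_{-t_*}^{t_*} \|\del_t^2\og\|_{C^0}\,\upd t \leq K.
\end{gather*}
\end{Set}

We put $\Box_{\og} = \og^{\alpha\beta}\del_\alpha\del_\beta$ and
\begin{gather*}
\cN_s[u](t) = \sup_{[0,t]} \bigl(\|u\|_{H^{s+1}} + \|\del_t u\|_{H^s}\bigr) + \int_0^t \|\Box_{\og} u\|_{H^s}\,\upd t'.
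\end{gather*}
Note that $\cN_s[\og]$ is bounded away from zero.
A \emph{cone} is a set $\cC = \{t \geq 0,\ \dist(x,x_0) \leq 3(t_0-t)\}$, with slices $\cC_t$.
For large $t_0$, these are the whole torus.
If $h$ has vanishing Cauchy data, the energy inequality reads
\begin{gather} \label{eq:Energy}
\|h\|_{H^1(\cC_t)} + \|\del_t h\|_{L^2(\cC_t)} \leq C(K) \int_0^t \|\Box_{\og} h\|_{L^2(\cC_{t'})}\,\upd t'.
\end{gather}

\begin{Def}
A rule $\og \mapsto \cT[\og]$ is \emph{admissible} if, for every $K$ and all sufficiently small $t_*$, it assigns to each $\og \in \cG(K,t_*)$ a matrix-valued function with the following properties.
The constants are independent of $t_*$, the metrics and the cone.
\begin{enumerate}
\item[(A1)] If $\og \in C^{l+1}_tC^\infty_x$, then $\cT[\og] \in C^l_tC^\infty_x$.
\item[(A2)] $\|\cT[\og](t)\|_{H^s} \leq C_s\, \cN_s[\og](t)$ for all integers $s > \frac n2 + 3$.
\item[(A3)] $\|\cT[\og_1] - \cT[\og_0]\|_{L^2(\cC_t)} \leq C \int_0^t \|\Box_{\og_0}(\og_1 - \og_0)\|_{L^2(\cC_{t'})}\,\upd t'$ for every cone $\cC$.
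\end{enumerate}
\end{Def}

\begin{Prop} \label{Prop:Iter}
If $\cT$ is admissible and $\mathcal{F}$ is smooth, then
\begin{gather} \label{eq:Red}
\Box_{\og}\og = \mathcal{F}(t,x,\og,\del\og,\cT[\og])
\end{gather}
has a smooth solution with the given Cauchy data for small $t_*$.
Two smooth elements of $\cG(K,t_*)$ that solve \eqref{eq:Red} on a cone agree there.
\end{Prop}
\begin{proof}
Fix $s_0 > \frac n2 + 3$ and first replace $\cT[\og]$ by a given smooth source $\cT$.
The classical theory provides $R_0$, depending only on Setup~\ref{Set:Torus}, such that the following holds for every $R$ once $t_*$ is small in terms of $R$.
If $\sup_t\|\cT\|_{H^{s_0}} \leq R$, there is a smooth solution with values in $\mathcal{O}$ that satisfies $\cN_{s_0}[\og] \leq R_0$ and
\begin{gather} \label{eq:Tame}
\cN_s[\og](t) \leq C'_s\Bigl(1 + \int_0^t \bigl(\cN_s[\og] + \|\cT\|_{H^s}\bigr)\,\upd t'\Bigr), \qquad s \geq s_0.
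\end{gather}
By Sobolev embedding, it lies in $\cG(K,t_*)$ with $K = K(R_0)$.
We take $R = C_{s_0}R_0$, where $C_{s_0}$ is the constant of (A2) for this $K$.
Let $\og_0$ be the solution with source $0$ and $\og_{m+1}$ the one with source $\cT[\og_m]$.
These are well-defined by (A1) and (A2).
Gronwall's lemma, applied to $\max_{m' \leq m} \cN_s[\og_{m'}]$ by means of \eqref{eq:Tame} and (A2), bounds $\cN_s[\og_m]$ uniformly in $m$ for each $s$.

The differences $h_m = \og_{m+1} - \og_m$ satisfy
\begin{gather*}
|\Box_{\og_m} h_m| \leq C\bigl(|h_m| + |\del h_m| + |\cT[\og_m] - \cT[\og_{m-1}]|\bigr).
\end{gather*}
By \eqref{eq:Energy} and (A3), $d_m = \|\Box_{\og_m}h_m\|_{L^2}$ obeys $d_m(t) \leq C\int_0^t (d_m + d_{m-1})$.
Hence $d_m(t) \leq C(Ct)^m/m!$.
By interpolation, $\og_m$, $\del_t\og_m$ and $\cT[\og_m]$ converge in every $H^s$, uniformly in $t$.
By the equation, so does $\del_t^2\og_m$.
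The limit $\og$ lies in $\cG(K,t_*)$ and solves \eqref{eq:Red} by (A3).
It is smooth, since (A1) and the equation improve $C^{l+1}_tC^\infty_x$ to $C^{l+2}_tC^\infty_x$.
The same difference estimate on a cone gives uniqueness.
\end{proof}

We now return to $M = \{0\} \times M \subseteq \R \times M$.
Let $\hg = -\upd t^2 + g_t$ with $g_t = g + 2tk + t^2 l$ be a reference metric near $M$, and write $e_0 = \del_t$.
We consider metrics $\og = \hg + O(t^2)$.
The Christoffel symbols of $\og$ and $\hg$ are $\Gamma$ and $\hG$.
Energy-momentum tensors are written as contravariant densities $\cT = T\,\dvol^{\og}$, and in coordinates we divide by $\upd t\,\upd x$.
Then $\div^{\og}\cT = \del_\alpha \cT^{\alpha\,\cdot} + \Gamma(\cT)$ with $\Gamma(\cT) = \Gamma^{\,\cdot}_{\alpha\beta}\cT^{\alpha\beta}$.
Data are turned into densities by the volume forms of $g$ and $\hg$.
We use three kinds of matter.

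\begin{itemize}
\item \emph{Dust} is given by a smooth function $f \geq 0$ on $M$ and a vector field $v$ with $|v|_g \leq 1$ that is smooth on $\{f > 0\}$.
Let $c_y$ be the $\og$-geodesic with $c_y'(0) = e_0 + v(y)$.
Then $\cT[\og]$ is the push-forward of $f(y)\,c_y'(\lambda) \otimes c_y'(\lambda)\,\upd\lambda\,\dvol^g(y)$ under $(\lambda,y) \mapsto c_y(\lambda)$.
It is divergence-free by the geodesic equation and satisfies the DEC.
\item \emph{Vlasov matter with source} is a density $F(t,x,w)$ on $T(\R \times M)$ with
\begin{gather*}
\div_{t,x}(Fw) - \div_w\bigl(F\,\Gamma(w,w)\bigr) = q \coloneqq q_0 + q_1 \cdot (\Gamma - \hG), \qquad F_{|t=0} = F_0.
\end{gather*}
The data $F_0,q_0,q_1$ are smooth and supported in the $\hg$-causal vectors with $\frac12 \leq w^0 \leq 2$.
We set $\cT[\og] = \int F\,w \otimes w\,\upd w$, so that $\div^{\og}\cT[\og] = \int q\,w\,\upd w$.
Integration along geodesics shows that the DEC holds if $F_0 \geq 0$ and $tq \geq 0$, and if both vanish outside the future-causal cone of $\og$.
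\item \emph{Prescribed matter} is a smooth symmetric $\cT_0$ that does not depend on $\og$.
\end{itemize}

A \emph{matter model} is a locally finite sum of these.
Its value along $M$ does not depend on $\og$.
As all speeds are bounded, its germ at $p \in M$ depends only on the germs of $\og$ and of the data at $p$.
To study this germ, we choose coordinates in which $g(p)$ is Euclidean and regard a small neighborhood of $p$ as a subset of $\TT^n$.
We extend $\hg$ from there so as to obtain Setup~\ref{Set:Torus}.
Finally, we multiply $f,F_0,q_0,q_1,\cT_0$ by a cut-off function that is supported in this neighborhood and equals $1$ near $p$.
The model is \emph{locally admissible} if the result is admissible for every $p$.

Prescribed matter is clearly locally admissible.
For Vlasov matter, we use the classical estimates going back to \cite{CB71}.

\begin{Lem} \label{Lem:Vlasov}
Vlasov matter with source is locally admissible.
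\end{Lem}
\begin{proof}
For small $t_*$, the support of $F$ stays in $\{\frac14 \leq w^0 \leq 4,\ |\vec w| \leq 3w^0\}$.
After division by $w^0$, we have a linear transport equation whose coefficients and source are affine in $\Gamma$.
This gives (A1).
We have $\|\Gamma\|_{C^1} \leq C$ and $\|\Gamma\|_{H^s} \leq C\cN_s[\og]$.
So $\|F\|_{C^1} \leq C$, and Moser's commutator estimate gives $\frac{\upd}{\upd t}\|F\|_{H^s} \leq C(\|F\|_{H^s} + \cN_s[\og])$.
This proves (A2).
The difference of the solutions for two metrics solves a transport equation with zero data and a source bounded by $C|\Gamma_1 - \Gamma_0|$.
The $L^2$-estimate over $\cC$ and \eqref{eq:Energy} give (A3).
\end{proof}

Let $T_M$ be a smooth symmetric tensor along $M$ with $T_M(\upd t,\cdot) = \rho e_0 - j^\sharp$.
Then $\hg$ can be chosen with
\begin{gather} \label{eq:Ref}
\Ein^{\hg} = T_M \quad\text{along } M.
\end{gather}
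Indeed, the normal components agree by the Gauß and Codazzi equations.
The tangential part of $\Ein^{\hg}$ is $l - \tr^g(l)g$ plus terms independent of $l$, and this can be solved for $l$ since $n \geq 2$.

\begin{Satz} \label{Thm:Einstein}
Let $\cT$ be a locally admissible matter model whose value $T_M$ along $M$ satisfies \eqref{eq:Ref}.
Assume that $\div^{\og}\cT[\og] = 0$ near $M$ for every smooth $\og = \hg + O(t^2)$.
Then there is a smooth metric $\og = \hg + O(t^3)$ near $M$ with $\Ein^{\og}\dvol^{\og} = \cT[\og]$.
\end{Satz}
\begin{proof}
We use the wave map gauge \cite[Ch.~VI]{CB09}.
With $\xi = (\Gamma - \hG)(\og^{-1})$ and $T = \cT[\og]/\dvol^{\og}$, the reduced equation
\begin{gather} \label{eq:Gauge}
\ric^{\og} - \tfrac12\mathcal{L}_\xi\og = T - \tfrac{1}{n-1}\tr^{\og}(T)\,\og
\end{gather}
has the form \eqref{eq:Red} in coordinates.
By Proposition~\ref{Prop:Iter}, it has a smooth solution $\og = \hg + O(t^2)$ near each $p \in M$.
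The germ of such a solution at $p$ is unique: cutting off $\og - \hg$ gives an element of some $\cG(K,t_*)$ that solves \eqref{eq:Red} on small cones around $p$.
Hence the germs glue to a solution near $M$.

By \eqref{eq:Ref}, $\hg$ also solves \eqref{eq:Gauge} at the points of $M$.
As the equation determines $\del_t^2\og$, we get $\og = \hg + O(t^3)$ and so $\xi = O(t^2)$.
The Bianchi identity and $\div^{\og}T = 0$ give a homogeneous linear wave equation for $\xi$.
Thus $\xi = 0$ near $M$.
\end{proof}

\section{Dust with causal velocity} \label{Sec:Dust}
This section is devoted to the admissibility of dust.
We keep track of the constants because we later sum over infinitely many pieces.

\begin{Set} \label{Set:Dust}
In Setup~\ref{Set:Torus}, let $B \subseteq \TT^n$ be a closed ball of radius $r \leq \frac14$.
Let $v$ be smooth on $B$ with $\mu \coloneqq 1 - |v|_g^2 \geq 0$, and let $f$ be supported in the concentric ball of radius $\frac r2$.
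\end{Set}

We parameterize $c_y$ by $t$.
Its position $X(t,y)$ and spatial momentum $p(t,y)$ solve
\begin{gather} \label{eq:Ham}
\dot X = H_p, \qquad \dot p = -H_x, \qquad H = \mathsf{H}(\og(t,x),p,\mu) \coloneqq \mathsf{a}\sqrt{|p|^2 + \mu} - p(\mathsf{b}),
\end{gather}
with initial value $(y,v^\flat(y))$ and parameter $\mu = \mu(y)$.
Here $\mathsf{a}$ and $\mathsf{b}$ are the lapse and shift of $\og$, and $|p|$ is taken in the metric of the time slice.
The quantity $|p|^2 + \mu$ stays between positive constants depending only on $K$.

Write $J = \del_y X$ and $\tilde u(t,y) = u(t,X(t,y))$.
If $X(t,\cdot)$ is an embedding, and if we absorb the volume factor of $g$ into $f$, then
\begin{gather} \label{eq:TDust}
\widetilde{\cT} = \frac{f}{\det J}\,\Phi(\widetilde{\og},p,\mu),
\end{gather}
where $\Phi = V \otimes V/V^0$ with $V = c_y'$ is a smooth function of its arguments.
In this case $(t,y)$ are coordinates, and we set $\gamma^{ab} = \og^{-1}(\upd y^a,\upd y^b)$.
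From $\upd y = J^{-1}(\upd x - \dot X\upd t)$ we obtain
\begin{gather} \label{eq:Gamma}
\gamma(\xi,\xi) = |J^{-\top}\xi|^2 - \frac{\langle J^{-\top}\xi,p\rangle^2}{|p|^2+\mu} = \min_{\kappa \in \R}\bigl(|J^{-\top}\xi - \kappa p|^2 + \mu\kappa^2\bigr).
\end{gather}
So $\gamma \geq 0$, and $\gamma$ degenerates precisely along the lightlike geodesics.

\begin{Satz} \label{Thm:Key}
In Setup~\ref{Set:Dust}, let $\Lambda \geq 2$ satisfy $r^{-1} \leq \Lambda$ and $|\upd\mu| \leq \Lambda\sqrt\mu$.
Assume that for all $\og \in \cG(K,t_*)$ and $|t| \leq t_*$:
\begin{enumerate}
\item[(H1)] $X(t,\cdot)$ is injective on $B$ and $\det J \geq \Lambda^{-1}$.
\item[(H2)] $-b(t)\gamma \leq \dot\gamma \leq b(t)\gamma$ for a function $b \geq 0$ with $\int_{-t_*}^{t_*} b\,\upd t \leq \log\Lambda$.
\end{enumerate}
Then the dust $(f,v)$ satisfies (A1)--(A3) on $\cG(K,t_*)$.
Each constant in (A2) and (A3) is at most
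\begin{gather*}
C\bigl(\Lambda + \|v\|_{C^\ell(B)}\bigr)^C\,\|f\|_{C^\ell},
\end{gather*}
with $C$ and $\ell$ independent of $B,f,v,\Lambda,t_*$.
For fixed $\og$, each derivative of $\cT[\og]$ occurring in (A1) has a bound of the same form.
\end{Satz}

\begin{Kor} \label{Cor:Smooth}
If $v$ is smooth with $|v|_g \leq 1$ on a neighborhood of $\supp f$, then the dust $(f,v)$ is locally admissible.
\end{Kor}
\begin{proof}
A finite partition of unity reduces the claim to Setup~\ref{Set:Dust}, with $\mu \geq 0$ smooth on a neighborhood of $B$.
Then $|\upd\mu| \leq C\sqrt\mu$ by Glaeser's inequality \cite{Glaeser}.
For small $t_*$, the map $X(t,\cdot)$ is $C^1$-close to the inclusion, so (H1) holds.
Lemma~\ref{Lem:Struct} below, which does not use (H2), gives (H2) after enlarging $\Lambda$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{Thm:Dust}]
Choose $\hg$ by \eqref{eq:Ref} for $T_M = \sum_i f_i\,(e_0+v_i) \otimes (e_0+v_i)$, and apply Theorem~\ref{Thm:Einstein} to the sum of the dusts $(f_i,v_i)$.
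For each $i$, the map $(\lambda,y) \mapsto c_y(\lambda)$ is a diffeomorphism near $M$.
Let $V_i$ and $\varrho_i\,\dvol^{\og}$ be the images of $\del_\lambda$ and $f_i\,\upd\lambda\,\dvol^g$.
They solve \eqref{eq:Dust}.

Conversely, the last two equations of \eqref{eq:Dust} say that $\varrho_i$ and $V_i$ are of this form.
Given any solution, solve the wave map equation into $(\R \times M,\hg)$ with initial value the identity of $M$ and normal derivative $\del_t$.
Near $M$, this gives a diffeomorphism under which $\og = \hg$ on $M$ and $\xi = 0$.
As $k$ and $\xi$ determine $\del_t\og$ on $M$, the metric is a solution $\og = \hg + O(t^2)$ of \eqref{eq:Gauge}.
We have seen that its germ along $M$ is unique.
\end{proof}

It remains to prove Theorem~\ref{Thm:Key}.
We write $\lesssim$ for an inequality up to a factor $C(\Lambda + \|v\|_{C^\ell(B)})^C$.
Let $W = (X,p,\mu)$, with $X$ lifted to $\R^n$.
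The vector field in \eqref{eq:Ham} and its flow are bounded in $C^3$ in terms of $K$.
Together with (H1), this gives
\begin{gather*}
\|W\|_{C^3} + \|\dot W\|_{C^3} + \|J^{-1}\|_{C^2} + |\ddot X| \lesssim 1, \qquad \|\tilde u\|_{L^q(B)} \lesssim \|u\|_{L^q(\TT^n)} \quad (q \geq 2).
\end{gather*}
The linearization of \eqref{eq:Ham} at fixed $\mu$ is
\begin{gather} \label{eq:Lin}
\del_t \begin{pmatrix} Z \\ Y \end{pmatrix} = \cA \begin{pmatrix} Z \\ Y \end{pmatrix}, \qquad \cA = \begin{pmatrix} H_{px} & H_{pp} \\ -H_{xx} & -H_{xp} \end{pmatrix}.
\end{gather}
Since $|\cA| \leq C(K)$, the propagator from time $t'$ to time $t$ and its first derivatives in $t,t',y$ are $\lesssim 1$.
Let $U(t,t')$ be its upper right block and put
\begin{gather*}
m(t,t') = J(t)^{-1}\,U(t,t')\,J(t')^{-\top}.
\end{gather*}
The first lemma says that $m$ degenerates in the same way as $\gamma$.

\begin{Lem} \label{Lem:Struct}
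For all covectors $\xi$, we have
\begin{gather*}
|m(\xi,\xi)| + |\del_{t'}m(\xi,\xi)| + |\dot\gamma(t')(\xi,\xi)| \lesssim \gamma(t')(\xi,\xi).
\end{gather*}
\end{Lem}
\begin{proof}
By homogeneity, $p \cdot H_p + 2\mu H_\mu = H$.
Differentiating this in $x$ and $p$, we find that solutions of \eqref{eq:Lin} satisfy
\begin{gather} \label{eq:Cons}
\del_t(p \cdot Z) = -2\mu\,(H_{\mu x}Z + H_{\mu p}Y).
\end{gather}
Hence $p(t)^\top U(t,t') = \mu\,a(t,t')$, where $a$, $\del_t a$ and $\del_{t'}a$ are $\lesssim 1$.
The propagator is symplectic, so $U(t,t') = -U(t',t)^\top$.
With $\pi = J^\top p$, it follows that
\begin{gather*}
\pi(t)^\top m = \mu\,a_1^\top, \qquad m\,\pi(t') = \mu\,a_2, \qquad |a_i| + |\del_{t'}a_i| \lesssim 1.
\end{gather*}
The derivatives $\del_{y^a}(X,p)$ solve \eqref{eq:Lin} up to an error of size $|\upd\mu|$.
So \eqref{eq:Cons} also gives $|\dot\pi| \lesssim \mu + |\upd\mu| \lesssim \sqrt\mu$.

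Let $\sigma^2 = \gamma(t')(\xi,\xi)$.
Let $\kappa$ be the minimizer in \eqref{eq:Gamma} at time $t'$, and keep it fixed.
Then $|\kappa|\sqrt\mu \leq \sigma$, and $\eta = \xi - \kappa\pi$ satisfies $|\eta| + |\dot\eta| \lesssim \sigma$ at all times.
In particular $|\xi| \lesssim \sigma + |\kappa|$.
Now
\begin{gather*}
m(\xi,\xi) = m\bigl(\eta(t),\eta(t')\bigr) + \kappa\mu\,\eta(t) \cdot a_2 + \kappa\mu\,a_1 \cdot \xi.
\end{gather*}
Each term on the right and its $t'$-derivative are $\lesssim \sigma^2$.
Finally, since $\kappa$ is a minimizer, $\dot\gamma(\xi,\xi) = \del_t|J^{-\top}\eta|^2$ at time $t'$, which is $\lesssim \sigma^2$ in absolute value.
\end{proof}

For a symmetric matrix $S$, put $|S|_\gamma^2 = \gamma^{ab}\gamma^{cd}S_{ac}S_{bd}$.
If a matrix $A$ satisfies $|A(\xi,\xi)| \leq \gamma(\xi,\xi)$ for all $\xi$, then its symmetric part is $\gamma^{1/2}A'\gamma^{1/2}$ with $A'$ of operator norm at most $1$.
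Therefore
\begin{gather} \label{eq:CS}
|A^{ab}S_{ab}| \leq \sqrt n\,|S|_\gamma.
\end{gather}
Fix a cut-off function $\zeta$ that is supported in the interior of $B$, equals $1$ on $\supp f$, and satisfies $\|\zeta\|_{C^2} \lesssim 1$.
The next lemma is the gain of a derivative.

\begin{Lem} \label{Lem:Gain}
Let $u \in C^2_tC^\infty_x$ and $\phi(t,y) = \int_0^t \tilde u(t',y)\,\upd t'$.
Then
\begin{gather*}
e(t) \coloneqq \bigl\|\zeta\,|\del_y^2\phi(t)|_{\gamma(t)}\bigr\|_{L^2} \lesssim \cN_0[u](t).
\end{gather*}
\end{Lem}
\begin{proof}
Subscripts denote $y$-derivatives.
In the coordinates $(t,y)$, we have
\begin{gather*}
\widetilde{\Box_{\og}u} = \gamma^{ab}\tilde u_{ab} + \del_t(P_1\tilde u) + P_2\tilde u,
\end{gather*}
where $P_1,P_2$ are vector fields with coefficients $\lesssim 1$.
Integration in time gives $\|\int_0^t \gamma^{ab}\tilde u_{ab}\,\upd t'\|_{L^2(B)} \lesssim \cN_0[u](t)$.
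Moreover,
\begin{gather} \label{eq:Trace}
(\gamma^{ab}\phi_{ab})(t) = \int_0^t \gamma^{ab}\tilde u_{ab}\,\upd t' + \int_0^t \dot\gamma^{ab}\phi_{ab}\,\upd t'.
\end{gather}
To pass from this trace to the Hessian, we integrate by parts, as is customary for degenerate elliptic operators \cite{OR}.
We use the classical double divergence form of the minors of a Hessian,
\begin{gather*}
2(\phi_{ac}\phi_{bd} - \phi_{ab}\phi_{cd}) = (\phi_c\phi_d)_{ab} + (\phi_a\phi_b)_{cd} - (\phi_b\phi_d)_{ac} - (\phi_a\phi_c)_{bd}.
\end{gather*}
Multiplying by $\zeta^2\gamma^{ab}\gamma^{cd}$ and integrating by parts twice yields
\begin{gather*}
e^2 \leq \|\zeta\gamma^{ab}\phi_{ab}\|_{L^2}^2 + C\|\zeta\gamma\|_{C^2}^2\,\|\del_y\phi\|_{L^2(B)}^2.
\end{gather*}
Here $\|\del_y\phi\|_{L^2(B)} \lesssim \cN_0[u]$.
With \eqref{eq:Trace}, \eqref{eq:CS} and (H2), we get $e(t) \leq A\,\cN_0[u](t) + \sqrt n\int_0^t b\,e\,\upd t'$ for some $A \lesssim 1$.
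Gronwall's lemma costs only the factor $\Lambda^{\sqrt n}$.
\end{proof}

\begin{Lem} \label{Lem:Div}
Suppose that $\del_t(Z,Y) = \cA(Z,Y) + (0,c\,\widetilde{\del_x u}) + R$, where $u \in C^2_tC^\infty_x$ and $c$ is a function with $|c| + |\dot c| + |\del_y c| \lesssim 1$.
Then
\begin{gather*}
\|\zeta\tr(J^{-1}\del_y Z)(t)\|_{L^2} \lesssim \cN_0[u](t) + \|(Z,Y)(0)\|_{H^1(B)} + \int_0^t \|R\|_{H^1(B)}\,\upd t'.
\end{gather*}
The same bound holds for $\|(Z,Y)(t)\|_{L^2(B)}$.
\end{Lem}
\begin{proof}
The last claim is immediate from Duhamel's formula.
This formula also shows that the contributions of $R$ and of the initial value are bounded in $H^1(B)$.
Since $\widetilde{\del_x u} = J^{-\top}\del_y\tilde u$, the remaining contribution to $Z$ is $J(t)\int_0^t c\,m(t,t')\,\del_y\tilde u\,\upd t'$.
Up to terms that contain only first derivatives of $\tilde u$, its contribution to the trace is
\begin{gather*}
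\int_0^t c\,m^{ab}\,\tilde u_{ab}\,\upd t' = -\int_0^t \del_{t'}(c\,m^{ab})\,\phi_{ab}\,\upd t'.
\end{gather*}
There are no boundary terms because $\phi(0) = 0$ and $m(t,t) = 0$.
By Lemma~\ref{Lem:Struct} and \eqref{eq:CS}, the last integrand is $\lesssim |\del_y^2\phi|_\gamma$.
Lemma~\ref{Lem:Gain} completes the proof.
\end{proof}

By linearity, the lemma also applies to finite sums of terms $c\,\widetilde{\del_x u}$.

\begin{proof}[Proof of Theorem~\ref{Thm:Key}]
Property (A1) and its polynomial bounds follow from \eqref{eq:TDust}, (H1) and the chain rule.
Indeed, $W$ is the composition of the data with the flow of \eqref{eq:Ham}, which depends only on $\og$.

We turn to (A3).
Let $\og \in \cG(K,t_*)$, and let $h \in C^2_tC^\infty_x$ have vanishing Cauchy data.
The variation $(Z,Y)$ of $(X,p)$ in the direction $h$ vanishes at $t = 0$ and solves an equation as in Lemma~\ref{Lem:Div}.
Here $u$ runs through the components of $h$, $c$ through those of $-\del\mathsf{H}/\del\og$, and $\|R\|_{H^1(B)} \lesssim \|h\|_{H^1}$.
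By \eqref{eq:TDust}, the variation $\delta\cT$ of $\cT$ is given by
\begin{gather*}
\widetilde{\delta\cT} = \frac{f}{\det J}\,\upd\Phi(\tilde h,Y,0) + \frac{f}{\det J}\,\upd\Phi\bigl(Z \cdot \widetilde{\del_x\og},0,0\bigr) - \tr(J^{-1}\del_y Z)\,\widetilde{\cT} - Z \cdot \widetilde{\del_x\cT}.
\end{gather*}
Lemma~\ref{Lem:Div} and \eqref{eq:Energy} give
\begin{gather} \label{eq:LinEst}
\|\delta\cT(t)\|_{L^2} \lesssim \|f\|_{C^1}\int_0^t \|\Box_{\og}h\|_{L^2}\,\upd t'.
\end{gather}
This estimate localizes to any cone $\cC$.
Indeed, no causal geodesic enters $\cC$ through its lateral boundary, so $\delta\cT$ on $\cC$ depends only on $h$ on $\cC$.
We may therefore replace $h$ by the solution $h'$ of $\Box_{\og}h' = \psi\,\Box_{\og}h$ with zero data, where $\psi$ is a cut-off function equal to $1$ on $\cC$.
Then we let $\psi$ decrease to the indicator function of $\cC$.

Now take $h = \og_1 - \og_0$ and integrate the localized estimate along the segment $\og_\sigma = \og_0 + \sigma h$ in $\cG(K,t_*)$.
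We have $|(\Box_{\og_\sigma} - \Box_{\og_0})h| \leq C|h||\del^2h|$ and $\int\|\del^2h\|_{C^0}\,\upd t \leq CK$.
By \eqref{eq:Energy}, we may thus replace $\Box_{\og_\sigma}$ by $\Box_{\og_0}$.
This proves (A3).

For (A2), we need some bookkeeping.
We give $\widetilde{\del_x^I\og}$ with $|I| \geq 3$ the \emph{weight} $|I| - 2$, and $\del_y^IW$ with $|I| \geq 2$ the weight $|I| - 1$.
A \emph{monomial} is a product of such factors with a coefficient that is smooth in $(\widetilde{\og},\widetilde{\del_x\og},\widetilde{\del_x^2\og},p,\mu)$ and polynomial in $(\del_yW,J^{-1})$.
Applying $\del_y$ to a monomial gives a sum of monomials and raises both the total weight and the largest weight of a factor by at most one.
Call a monomial \emph{$s$-harmless} if its total weight is at most $s$ and each factor has weight at most $s-1$.
For $s \geq 3$, such a monomial $P$ satisfies
\begin{gather} \label{eq:Harmless}
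\|P\|_{L^2(B)} \lesssim \|\og\|_{H^{s+1}} + \|W\|_{H^s(B)}.
\end{gather}
To see this, note that a factor of weight $i+1$ is an $i$-th derivative of one of the bounded functions $\del_x^3\og$ and $\del_y^2W$, composed with $X$ in the first case.
The numbers $i$ add up to at most $s-2$.
So \eqref{eq:Harmless} follows from Hölder's inequality and the Gagliardo--Nirenberg inequalities in $L^{2(s-2)/i}$, whose constants on $B$ are polynomial in $r^{-1}$.

Let $s \geq 4$ and apply $\del_y^I$ with $|I| = s$ to \eqref{eq:Ham}.
The first derivatives of the right-hand side have weight zero, so we obtain monomials of total weight at most $s-1$.
Separating those with a factor of weight $s-1$, we get
\begin{gather} \label{eq:Comm}
\del_t\,\del_y^I(X,p) = \cA\,\del_y^I(X,p) + \Bigl(0,\sum c\,\widetilde{\del_x u}\Bigr) + (H_{p\mu},-H_{x\mu})\,\del_y^I\mu + R.
\end{gather}
Here $u$ runs through the components of the $x$-derivatives of $\og$ of order $s$.
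Each $c$ is a component of $-\del\mathsf{H}/\del\og$ times a polynomial in $J$.
The term containing $\del_y^I\mu$ is $\lesssim 1$ in $H^1(B)$.
The remainder $R$ is a sum of $(s-1)$-harmless monomials, so $\del_yR$ is a sum of $s$-harmless ones.

Duhamel's formula in $L^2$, \eqref{eq:Harmless} and induction on $s$, starting from the $C^3$-bound, give $\|W(t)\|_{H^s(B)} \lesssim \cN_s[\og](t)$.
Hence $\|R(t)\|_{H^1(B)} \lesssim \cN_s[\og](t)$.
Next, Moser's commutator estimate, with $\del_t^2\og$ expressed through $\Box_{\og}\og$, gives
\begin{gather*}
\|\Box_{\og}u\|_{L^2} \leq C\|\Box_{\og}\og\|_{H^s} + C\bigl(1 + \|\del_t^2\og\|_{C^0}\bigr)\bigl(\|\og\|_{H^{s+1}} + \|\del_t\og\|_{H^s}\bigr).
\end{gather*}
Thus $\cN_0[u] \leq C\cN_s[\og]$.
Lemma~\ref{Lem:Div}, applied to \eqref{eq:Comm}, now yields
\begin{gather} \label{eq:Top}
\|\zeta\tr(J^{-1}\del_y^IJ)(t)\|_{L^2} \lesssim \cN_s[\og](t), \qquad |I| = s.
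\end{gather}
Finally, apply $\del_x = J^{-\top}\del_y$ at most $s$ times to \eqref{eq:TDust}.
The result is a sum of derivatives of $f$ times monomials of total weight at most $s$.
A factor of weight $s$ arises only when all $s$ derivatives fall on $\det J$, and then it appears in the combination \eqref{eq:Top}.
All other monomials are $s$-harmless.
This proves (A2).
\end{proof}

\section{Constructing matter near the vacuum boundary} \label{Sec:Vac}
The goal of this section is to prove Main Theorem~\ref{Thm:Ex}.
Let $\rho$ be a tame function with compact support in a chart.
We call a smooth function or tensor $u$ on $\{\rho > 0\}$ \emph{$\rho$-tempered} if $\rho^\epsilon\del^Iu$ is bounded for all $\epsilon > 0$ and all $I$.
If $u$ depends on further variables, we include their derivatives and ask for uniform bounds.
Tempered functions are closed under sums, products, differentiation, and composition with smooth functions all of whose derivatives grow at most polynomially.

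\begin{Lem} \label{Lem:Temp}
\begin{enumerate}[(i)]
\item The form $\upd\log\rho$ is tempered. If $u$ is smooth with $|u| \leq C\rho$, then $u/\rho$ is tempered.
\item If $u$ is tempered and $\epsilon > 0$, then $\rho^\epsilon u$ extends smoothly by zero.
\item Let $A \geq 1$ be a function on $\{\rho > 0\}$ such that $\rho^\epsilon A$ is bounded for all $\epsilon > 0$.
Then there is a smooth $\tau \geq 0$ with $\{\tau > 0\} = \{\rho > 0\}$ such that $1/\tau$ is tempered and $\sup(\tau A + |\upd\tau|)$ is as small as we wish.
\end{enumerate}
\end{Lem}
\begin{proof}
Since $\rho^{1/N}$ is Lipschitz, we have $\rho \leq 2\rho(x)$ on the ball of radius $r = c_N\rho(x)^{1/N}$ around $x$.
Interpolation on this ball gives, for $u$ as in (i),
\begin{gather*}
|\del^Iu(x)| \leq C\Bigl(r^{-|I|}\sup_{B_r(x)}|u| + r^N\|u\|_{C^{|I|+N}}\Bigr) \leq C\rho(x)^{1-|I|/N}.
\end{gather*}
This also applies to $u = \rho$, and $N$ is arbitrary.
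So (i) follows from the quotient rule.

By (i), each derivative of $\rho^\epsilon u$ is $\rho^\epsilon$ times a tempered function.
By tameness, it is then bounded by a constant times the squared distance to $\{\rho = 0\}$.
This gives (ii).

For (iii), take $\tau = \sum_N c_N\rho^{1/N}$ with $c_N > 0$ so small that the series converges in $C^\infty$ and the required bound holds.
As $\tau \geq c_N\rho^{1/N}$ for all $N$, the function $1/\tau$ is tempered.
\end{proof}

Fix a smooth non-decreasing $\psi \colon \R \to [0,1]$ that vanishes on $(-\infty,0]$, equals $e^{-1/s}$ for small $s > 0$, and equals $1$ on $[1,\infty)$.
All positive powers of $\psi$ are smooth.

\begin{Set} \label{Set:Split}
Let $\rho$ be tame with compact support in a chart of $M$, and let $v$ be a $\rho$-tempered vector field with $|v| \leq 1$.
Choose a tempered vector field $\nu$ that equals $v/|v|$ where $|v| \geq \frac14$.
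Put $\Pi = 1 - \nu \otimes \nu^\flat$ and let $\chi$ be the symmetric part of
\begin{gather*}
(X,Y) \longmapsto g(\nabla_{\Pi X}\nu,\Pi Y) + k(\Pi X,\Pi Y).
\end{gather*}
Define
\begin{gather*}
\theta = \psi(4|v|^2-1), \qquad f = \psi(|\chi|^2-1)\,\theta|v|\rho, \qquad f' = \theta|v|\rho - f.
\end{gather*}
\end{Set}

The tensor $\chi$ encodes the shear and expansion of the rays with direction $e_0 + \nu$.
By Lemma~\ref{Lem:Temp}~(ii), $f' \geq 0$ is smooth and $f$ is tame.
On $\{f' > 0\}$, we have $|v| > \frac12$ and $|\chi|^2 < 2$.
On $\{f > 0\}$, we have $|v| > \frac12$ and $|\chi| > 1$.
The following two propositions are the two halves of the dichotomy.

\begin{Prop} \label{Prop:Good}
In Setup~\ref{Set:Split}, the dust $(f',\nu)$ is locally admissible.
\end{Prop}

\begin{Prop} \label{Prop:Bad}
In Setup~\ref{Set:Split}, let a reference metric $\hg$ be given.
Then there are prescribed matter $\cT_0$ and a Vlasov source $q = q_0 + q_1 \cdot (\Gamma - \hG)$, both supported over $\supp f$, with the following properties.
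\begin{enumerate}[(i)]
\item Along $M$, we have $\cT_0 = f\,(e_0+\nu) \otimes (e_0+\nu)$.
\item $\div^{\og}\cT_0 + \int q\,w\,\upd w = 0$ for every $\og$.
\item If $\og = \hg + O(t^3)$ is smooth, then near $M$ the tensor $\cT_0$ satisfies the DEC for $\og$, $tq \geq 0$, and $q$ vanishes outside the future-causal cone of $\og$.
\end{enumerate}
\end{Prop}

On each tangent space of $\R \times M$, let $\varphi_\delta \geq 0$ be a standard radial mollifier supported in the $\delta$-ball of $\upd t^2 + g_t$.
Thus $\int \varphi_\delta(w-Q)\,w\,\upd w = Q$ for every vector $Q$.
We abbreviate $\varphi = \varphi_{1/10}$.

\begin{proof}[Proof of Main Theorem~\ref{Thm:Ex}]
As positive functions are tame, every point of $M$ has a neighborhood of type (a) or (b).
Choose a subordinate partition of unity of the form $\psi(u_i)/\sum_l\psi(u_l)$, where each $u_i \geq 0$ is smooth with compact support in a chart.
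These functions are tame.
The partition splits $\rho e_0 - j^\sharp$ into a locally finite sum of pieces $\rho_i(e_0+v)$.

A piece of type (b) is represented by the dust $(\rho_i,v)$, which is locally admissible by Corollary~\ref{Cor:Smooth}.
For a piece of type (a), $\rho_i$ is tame, and $v$ is $\rho_i$-tempered by the DEC and Lemma~\ref{Lem:Temp}~(i).
Setup~\ref{Set:Split}, applied to $(\rho_i,v)$, gives
\begin{gather*}
\rho_i(e_0+v) = f(e_0+\nu) + f'(e_0+\nu) + \theta(1-|v|)\rho_i\,e_0 + (1-\theta)\rho_i\,(e_0+v).
\end{gather*}
We represent the second term by the dust $(f',\nu)$.
The last two terms together equal $\int F_0\,w^0w\,\upd w$ for
\begin{gather*}
F_0 = \frac{\rho_i}{w^0}\Bigl(\theta(1-|v|)\,\varphi(w-e_0) + (1-\theta)\,\varphi(w-e_0-v)\Bigr).
\end{gather*}
This function is non-negative, and it is smooth by Lemma~\ref{Lem:Temp}~(ii).
It is supported in future-timelike vectors because $|v|^2 < \frac12$ where $\theta < 1$.

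Let $T_M$ be the sum of $\rho_i(e_0+v) \otimes (e_0+v)$ over the pieces of type (b) and of $(f+f')(e_0+\nu) \otimes (e_0+\nu) + \int F_0\,w \otimes w\,\upd w$ over those of type (a).
It is smooth and satisfies $T_M(\upd t,\cdot) = \rho e_0 - j^\sharp$.
Choose $\hg$ by \eqref{eq:Ref}.
For each piece of type (a), now add to the dusts the prescribed matter $\cT_0$ of Proposition~\ref{Prop:Bad} and the Vlasov matter with data $(F_0,q)$.

The resulting model has the value $T_M$ along $M$ and is divergence-free for every $\og$.
It is locally admissible by Lemma~\ref{Lem:Vlasov} and Proposition~\ref{Prop:Good}.
Theorem~\ref{Thm:Einstein} yields an extension $\og = \hg + O(t^3)$ that solves the Einstein equations for this model.
By Proposition~\ref{Prop:Bad}~(iii), each summand satisfies the DEC near $M$.
As the sum is locally finite, so does $\Ein^{\og}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Good}]
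We pass to the torus as in Section~\ref{Sec:Adm} and fix $K$.
First consider a ball $B$ on which $|\nu| = 1$, $|\chi| \leq 2$ and $\|\nu\|_{C^2} \leq \Lambda_0$, where $\Lambda_0 \geq 2$.
We claim that the hypotheses of Theorem~\ref{Thm:Key} hold with $\Lambda = \Lambda_0^{C_0}$ if $B$ has radius $\Lambda_0^{-C_0}$.
Here $C_0$ has to be large and $t_*$ small, both independently of $B$ and $\Lambda_0$.

We have $\mu = 0$, so $J^\top p = \nu^\flat$ for all $t$ by \eqref{eq:Cons}.
Thus $J$ maps $\nu^\perp$ into $\ker p$, and $\ker p$ is isometric to the screen space $V^\perp/V$ of the geodesic.
For $\eta \in \nu^\perp$, the vector $J\eta$ is a Jacobi field modulo $V$.
In a parallel orthonormal frame of the screen and with respect to the affine parameter $\lambda$, it solves
\begin{gather*}
z'' = -\mathcal{R}z, \qquad z(0) = \eta, \qquad z'(0) = A\eta.
\end{gather*}
Here $A$ has symmetric part $\chi$ and $|A| \leq C\Lambda_0$.
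The curvature term satisfies $\int|\mathcal{R}|\,\upd\lambda \leq C$, and $|\lambda|$ is comparable to $|t|$.
Hence
\begin{gather*}
|z - \eta - \lambda A\eta| \leq C|\lambda|\bigl(|\eta| + |\lambda||A\eta|\bigr), \qquad |z'| \leq C\bigl(|\eta| + |A\eta|\bigr).
\end{gather*}
On the other hand, $|\eta + \lambda A\eta|^2 = |\eta|^2 + 2\lambda\chi(\eta,\eta) + \lambda^2|A\eta|^2$.
For small $t_*$, we conclude that
\begin{gather} \label{eq:Jacobi}
|J\eta| \geq C^{-1}\bigl(|\eta| + |t||A\eta|\bigr), \qquad \bigl|\del_t\log|J\eta|^2\bigr| \leq b(t) \coloneqq \frac{C\Lambda_0}{1+\Lambda_0|t|}.
\end{gather}
With respect to $\nu^\perp$ and $\ker p$, the map $J$ is block triangular, and its remaining diagonal entry is $1/|p|$.
So $\det J \geq C^{-1}$.
It follows that $J^{-1}$ and $\del_yJ$ are bounded by a power of $\Lambda_0$.
For large $C_0$, the map $X(t,\cdot)$ is therefore injective on $B$, which gives (H1).
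By \eqref{eq:Gamma}, $\gamma$ is the inverse of the metric $\eta \mapsto |J\eta|^2$ on the fixed subspace $\nu^\perp$.
Hence \eqref{eq:Jacobi} gives (H2), since $\int b\,\upd t \leq C\log\Lambda_0$.
This proves the claim.

Call a sequence \emph{subexponential} if it is $O(2^{\epsilon i})$ for every $\epsilon > 0$.
Using a translation-invariant partition of unity in $\log_2\rho$, write $f' = \sum_{i \geq i_0} f_i$ with $2^{-i-1} \leq \rho \leq 2^{-i+1}$ on $\supp f_i$.
By Lemma~\ref{Lem:Temp}~(i), $2^i\|f_i\|_{C^\ell}$ is subexponential for each $\ell$.
On $\Omega_i = \{\rho > 2^{-i-2},\ |v| > \frac14\}$, the norms $\|\nu\|_{C^\ell(\Omega_i)}$ are subexponential, and so is
\begin{gather*}
\Lambda_i = 2 + \|\nu\|_{C^2(\Omega_i)} + \sup_{\Omega_i}\Bigl(|\upd\log\rho| + \bigl|\upd|v|\bigr| + \bigl|\upd|\chi|^2\bigr|\Bigr).
\end{gather*}
For large $C_0$, every ball of radius $r_i = \Lambda_i^{-C_0}$ that meets $\supp f_i$ lies in $\Omega_i$, and $|\chi| \leq 2$ on it.
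A partition of unity at scale $r_i$ splits $f_i$ into at most $Cr_i^{-n}$ pieces to which the claim applies.
By Theorem~\ref{Thm:Key}, each bound in (A1)--(A3), summed over these pieces, is $2^{-i}$ times a subexponential sequence.
The sum over $i$ converges, which proves admissibility.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Bad}]
We work over $\{f > 0\}$ on a fixed small time interval, in a $\hg$-orthonormal frame $e_0,\dots,e_n$ that is parallel along $\del_t$.
Fields on $M$ are extended with constant components, and geometric operations refer to $\hg$ unless stated otherwise.
Tempered now means $f$-tempered.
This includes all $\rho$-tempered fields because $f \leq \rho$.
We write $O_f(t^i)$ for $t^i$ times a tempered field.
The operator $D\Theta = f^{-1}\div(f\Theta)$ preserves tempered fields.

We first construct a tensor $\Theta$ that enters the interior of the DEC cone and still has energy to give away.
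Along $M$, the derivative of $e_0+\nu$ in the direction $\nu$ is orthogonal to $e_0+\nu$.
So it equals $a_0(e_0+\nu) - \dot\nu$ for a function $a_0$ and a vector $\dot\nu \in \nu^\perp \subseteq TM$.
Put
\begin{gather*}
\nu_t = \frac{\nu + t\dot\nu}{|\nu + t\dot\nu|}, \qquad L = e_0 + \nu_t, \qquad a = -\bigl(a_0 + \div L + \del_L\log f\bigr)_{|t=0}.
\end{gather*}
Then $L$ is lightlike.
The vector $D((1+ta)L \otimes L)$ is orthogonal to $L$ for all $t$ and vanishes at $t = 0$.

Let $S$ be the projection of $\frac18\chi$ to $\{e_0,\nu_t\}^\perp$, with indices raised, and put $\sigma = |\chi|^2/64$.
Then $|S|^2 \leq \sigma$ and $\sigma \geq \frac1{64}$.
Since $S(\upd t,\cdot) = 0$, we have $D(tS) = t\,DS$.
Since $S(L^\flat,\cdot) = 0$, we have $\hg(DS,L) = -\langle S,\chi\rangle = -8\sigma$ at $t = 0$.
As $\hg(e_0,L) = -1$, it follows that
\begin{gather*}
D\bigl((1+ta)L \otimes L - tS\bigr) = t(E - 8\sigma e_0) + O_f(t^2)
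\end{gather*}
for a tempered vector field $E$ along $M$ with $E \perp e_0+\nu$.
The vector $Z = -\frac12E + \frac14E^0(e_0+\nu)$ is also orthogonal to $e_0+\nu$, and it satisfies $2(Z + Z^0(e_0+\nu)) = -E$.
We define
\begin{gather*}
\Theta = (1+ta)\,L \otimes L - tS + t^2\bigl(Z \otimes L + L \otimes Z + 3\sigma\,e_0 \otimes e_0\bigr).
\end{gather*}
The last term contributes $t(-E + 6\sigma e_0) + O_f(t^2)$ to $D\Theta$.
Hence
\begin{gather} \label{eq:Loss}
D\Theta = -tQ, \qquad Q = 2\sigma e_0 + O_f(t).
\end{gather}

To check the DEC, let $\xi,\eta$ be causal covectors with $\xi(e_0) = \eta(e_0) = 1$.
Then $0 \leq \xi(L) \leq 2$, and the restriction of $\xi$ to $\{e_0,\nu_t\}^\perp$ has squared norm at most $1 - \xi(\nu_t)^2 \leq 2\xi(L)$.
The same holds for $\eta$.
With $z = \sqrt{\xi(L)\eta(L)}$, we obtain
\begin{gather*}
|tS(\xi,\eta)| \leq 2\sqrt\sigma\,|t|z \leq \tfrac12z^2 + 2\sigma t^2.
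\end{gather*}
Since $Z$ is orthogonal to $L$ up to $O_f(t)$, we also have
\begin{gather*}
t^2\,|\xi(Z)\eta(L) + \xi(L)\eta(Z)| \leq C|Z|t^2z + C|Z||\dot\nu||t|^3 \leq \tfrac14z^2 + C\bigl(|Z|^2 + |\dot\nu|^2\bigr)|t|^3.
\end{gather*}
Therefore $\Theta(\xi,\eta) \geq (\frac14 - |ta|)z^2 + \sigma t^2 - C(|Z|^2 + |\dot\nu|^2)|t|^3$.

Let $b_0,\dots,b_n$ be the vectors $e_0 + \frac12u_i$, where the $u_i$ are the vertices of a regular simplex in the unit sphere of $e_0^\perp$ with constant components.
They form a frame, and its dual frame satisfies $b^i(e_0) = \frac1{n+1}$.
By Lemma~\ref{Lem:Temp}~(iii), there is a small smooth function $\tau(x)$ with $1/\tau$ tempered and $|\upd\tau| \leq \frac14$ such that
\begin{gather} \label{eq:Layer}
\Theta(\xi,\eta) \geq \frac{t^2}{128}, \qquad |\Theta - L \otimes L| \leq \frac1{10}, \qquad b^i(Q) \geq \frac{1}{64(n+1)} \qquad\text{for } |t| \leq \tau,
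\end{gather}
for all $\xi,\eta$ as above.
The norm is that of $\upd t^2 + g_t$.

We now switch $\Theta$ off inside this layer and hand over everything it loses to the Vlasov matter.
Put
\begin{gather*}
\omega = \psi\Bigl(2 - \frac{2t^2}{\tau^2}\Bigr), \qquad \omega' = \frac4{\tau^2}\,\psi'\Bigl(2 - \frac{2t^2}{\tau^2}\Bigr), \qquad \vartheta = \upd t - \frac t\tau\,\upd\tau, \qquad Q' = \Theta(\vartheta,\cdot),
\end{gather*}
so that $\upd\omega = -t\omega'\vartheta$.
With $\delta = \tau^2/1000$, define
\begin{gather*}
\cT_0 = \omega f\Theta, \qquad q = \omega f\sum_{i=0}^n b^i\bigl(tQ - (\Gamma-\hG)(\Theta)\bigr)\,\varphi(w-b_i) + t\omega'f\,\varphi_\delta(w-Q').
\end{gather*}
Each of $\cT_0,q_0,q_1$ is $f$ times a tempered field, so it extends smoothly by zero.
Property (i) is clear.
Property (ii) follows from \eqref{eq:Loss}, since
\begin{gather*}
-\div^{\og}\cT_0 = \omega f\bigl(tQ - (\Gamma-\hG)(\Theta)\bigr) + t\omega'fQ' = \int q\,w\,\upd w.
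\end{gather*}
Where $\omega' \neq 0$, we have $\tau^2/2 \leq t^2 \leq \tau^2$ and $|\vartheta - \upd t| \leq \frac14$.
There, \eqref{eq:Layer} shows that $Q'^0 - |\vec Q'| \geq \tau^2/256$ and $0.6 \leq Q'^0 \leq 1.4$.
So every $w$ in the support of $\varphi_\delta(\cdot - Q')$ satisfies
\begin{gather} \label{eq:Supp}
w^0 - |\vec w| \geq \frac{\tau^2}{500} \geq \frac{t^2}{500}, \qquad \frac12 \leq w^0 \leq 2.
\end{gather}
In particular, $q_0$ and $q_1$ have the supports required in Section~\ref{Sec:Adm}.

Finally, let $\og = \hg + O(t^3)$.
The constants in the following estimates are uniform on the compact set $\supp f$.
A $\og$-causal covector with value $1$ on $e_0$ is within $C|t|^3$ of a $\hg$-causal one.
By \eqref{eq:Layer}, $\Theta$ is at least $t^2/128 - C|t|^3$ on pairs of such covectors when $|t| \leq \tau$.
So $\cT_0$ satisfies the DEC for small $|t|$.
Likewise, for small $|t|$, the vectors in \eqref{eq:Supp} and those in the supports of $\varphi(\cdot - b_i)$ are future-causal for $\og$.
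As $|(\Gamma-\hG)(\Theta)| \leq Ct^2$ for $|t| \leq \tau$, the last inequality of \eqref{eq:Layer} gives $tq \geq 0$ for small $|t|$.
This proves (iii).
\end{proof}

\appendix
\section{Counterexamples with finite order of vanishing}
In this appendix, we show that no fixed root of $\rho$ suffices in Main Theorem~\ref{Thm:Ex}.
The ansatz for $k$ and the use of the stress tensor as an obstruction are adapted from \cite{G24}.

\begin{proof}[Proof of Proposition~\ref{Prop:Sharp}]
Write $z = x_1 + \mathrm{i}x_2 = re^{\mathrm{i}\alpha}$ and put
\begin{gather*}
\rho = r^{2N}, \qquad j = -c\,\bigl(\operatorname{Re}(z^{2N})\,\upd x_1 + \operatorname{Im}(z^{2N})\,\upd x_2\bigr).
\end{gather*}
Let $g$ be Euclidean and $k = \operatorname{diag}(G+B,\,G+A,\,-G,\,0,\dots,0)$, where $A,B,G$ are functions of $(x_1,x_2)$.
This initial data set has energy density $AB - G^2$ and momentum density $-\del_1A\,\upd x_1 - \del_2B\,\upd x_2$.
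So $\rho$ and $j$ are realized near $0$ by the real-analytic functions
\begin{gather*}
A = 1 - \int_0^{x_1} j_1\,\upd x_1, \qquad B = 1 - \int_0^{x_2} j_2\,\upd x_2, \qquad G = \sqrt{AB - \rho}.
\end{gather*}

Suppose that there is a smooth DEC extension.
Let $S$ be the tangential part of its Einstein tensor along the $(x_1,x_2)$-plane.
Then
\begin{gather} \label{eq:Obstr}
\rho + j(X) + j(Y) + S(X,Y) \geq 0 \qquad\text{for } |X|,|Y| \leq 1.
\end{gather}
Changing the signs of $X$ and $Y$ shows that $|S(X,Y)| \leq \rho$.
By Taylor's theorem, $S = P + O(r^{2N+1})$, where the entries of $P$ are homogeneous polynomials of degree $2N$ in $(x_1,x_2)$.

Take the unit vectors $X,Y = e^{\mathrm{i}(2N\alpha \pm \pi/4)}$ in this plane.
Then $j(X) + j(Y) = -\sqrt2\,c\rho$ and
\begin{gather*}
P(X,Y) = \tfrac12(P_{11} - P_{22})\cos(4N\alpha) + P_{12}\sin(4N\alpha).
\end{gather*}
On a circle around $0$, the entries of $P$ are trigonometric polynomials of degree at most $2N$.
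So $P(X,Y)$ has mean zero.
Averaging \eqref{eq:Obstr} over the circle, dividing by $r^{2N}$ and letting $r \to 0$ gives $1 - \sqrt2\,c \geq 0$, a contradiction.
\end{proof}

\end{document}
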